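# Classification of Leibniz frames on $TM\oplus\wedge^{d-2}T^*M$, with an application to $4d$-supergravity

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction · 2. The generalized tangent bundle and its frames · 3. Studying the frame algebra · 4. In search of all Leibniz frames · 5. Closed manifolds · 6. Frames for solutions of three-form supergravity · 7. Final remarks · A. Notation and conventions · B. Details on the flux

## 1. Introduction

The bosonic fields of a supergravity theory include a metric and several form potentials, so its local symmetries include both diffeomorphisms and gauge transformations. Generalized geometry [1, 2] treats these together by enlarging the tangent bundle. The larger bundle can have a global frame even when $TM$ has none. If the generalized Lie derivatives of the frame have constant coefficients, we call it a *Leibniz frame*. The manifold then plays the part of a Lie group [3], and such frames account for the consistent truncations of supergravity on spheres [4].

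Three-form supergravity in four dimensions is a simple setting for these ideas. Tavares [5] developed its geometry on $TM\oplus\wedge^2T^*M$ and constructed global frames for Minkowski space and $AdS_4$. The thesis ends by asking which manifolds are "Courant groups", meaning that they carry a frame whose Courant brackets have constant coefficients.

Many examples have appeared since. Working on $TM\oplus\wedge^{d-2}T^*M$, whose $GL(d+1,\mathbb R)$ structure is described in [6], Lee, Strickland-Constable and Waldram [4] found Leibniz frames on all round spheres. Hohm and Samtleben [7] added hyperboloids and their products with flat space. For $d=4$, exceptional Drinfeld algebras [8] give frames on group manifolds. Blair, Thompson and Zhidkova [9] worked out the "three-algebra geometries" on the abelian group. Kumar and Musaev [10] listed by computer a class of algebras without flux, over Lie algebras with no one-dimensional factor.

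There is also a general theory. Du Bosque, Hassler and Lüst [11], Inverso [12], Bugden, Hulík, Valach and Waldram [13], and Hassler and Sakatani [14] decide, in the exceptional geometries, whether a *given* Leibniz algebra is realized by a frame, and they construct the frame. These results take as input a solution of the quadratic constraint, that is, of the Leibniz identity. They do not say what the solutions are. Carrying out the classification is posed as a problem in [13], and the quadratic constraint is explicitly left aside in [14].

We solve this problem for $TM\oplus\wedge^{d-2}T^*M$ in every dimension $d\ge4$, with arbitrary flux and no unimodularity assumption. There are three results.

- **All Leibniz frames** (Theorem 1). Apart from the familiar frames on Lie groups, there are four families. We give them in closed form, with the quadratic constraint solved.
- **Closed manifolds** (Theorem 2). A closed manifold has a Leibniz frame if and only if it is a quotient $\Gamma\backslash G$ of a Lie group or a product $S^j\times T^{d-j}$.
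- **Rigidity of $AdS_4$** (Theorem 3). On a solution of three-form supergravity with non-zero cosmological constant, an orthonormal Leibniz frame either comes from an ordinary left-invariant vielbein or is the $AdS_4$ frame of [5]. The corresponding statement holds in every $d\geq 4$ and every signature.

The method rests on one invariant. A frame determines a map $y$ from $M$ to a fixed vector space, and we consider the dimension $m$ of the span of its image. The symmetric part of the bracket imposes a linear condition on the structure constants for each value of $y$. Once $m\ge2$, these conditions leave so little freedom that the remaining equations can be integrated by hand.

Chapters 2 and 3 turn the Leibniz condition into structure equations, and Chapter 4 solves them. Chapters 5 and 6 contain the two applications. The proofs do not rely on [11–14].

## 2. The generalized tangent bundle and its frames

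Let $M$ be a connected manifold of dimension $d\ge4$, and let $F$ be a $d$-form on it, the *flux*. On $E=TM\oplus\wedge^{d-2}T^*M$ the generalized Lie derivative is
$$\mathbb L_{v+\sigma}(v'+\sigma')=[v,v']+\mathcal L_v\sigma'+i_{v'}(i_vF-\mathrm d\sigma).\tag{2.1}$$
It obeys the Leibniz identity, and its antisymmetrization is the twisted Courant bracket. Its symmetric part is determined by
$$\mathbb L_{v+\sigma}(v+\sigma)=\mathrm d\,i_v\sigma .\tag{2.2}$$
For any $(d-1)$-form $B$, the *$B$-transform* $v+\sigma\mapsto v+\sigma+i_vB$ carries the bracket with flux $F$ to the bracket with flux $F-\mathrm dB$. Locally, therefore, $F$ can be removed.

Fix a real vector space $V$ of dimension $d+1$. A *generalized frame* is given by a volume form $\mu$ and a trivialization $V\to TM\oplus\mathbb R$, written $a\mapsto(k_a,y_a)$. Its elements are
$$E_{a\wedge b}=v_{a\wedge b}+i_{k_b}i_{k_a}\mu,\qquad v_{a\wedge b}=y_ak_b-y_bk_a,\tag{2.3}$$
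extended linearly to all $\alpha\in\wedge^2V$. These are the $GL(d+1,\mathbb R)$ frames of [4, 5]. (For odd $d$ one may also allow $(k,y)$ to be defined only up to sign. Our results then apply on a double cover.)

Regard $y$ as a map $M\to V^*\setminus\{0\}$ and put $H=\ker y$, a hyperplane that depends on the point. The inverse trivialization consists of a $V$-valued one-form $\theta$ and a map $u:M\to V$, with
$$\theta:T_pM\xrightarrow{\ \sim\ }H,\qquad y(u)=1,\qquad\theta(k_a)=a-y_au,\qquad\theta(v_\alpha)=i_y\alpha .\tag{2.4}$$
For $h,h'\in H$ we have $E_{u\wedge h}=k_h$ and $E_{h\wedge h'}=i_{k_{h'}}i_{k_h}\mu$, so (2.3) does trivialize $E$.

The rescaling $(k,y,\mu)\to(fk,f^{-1}y,f^{-2}\mu)$ leaves (2.3) unchanged. Given a volume element $\mathrm{vol}_V$, it multiplies the ratio of $\mu$ to $\theta^*(i_u\mathrm{vol}_V)$ by $f^{d-3}$. After choosing the sign of $\mathrm{vol}_V$, we may and shall assume
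$$\mu=\theta^*(i_u\mathrm{vol}_V).\tag{2.5}$$
Changing $u$ replaces $k_a$ by $k_a+y_aw$ for some vector field $w$. This is the $B$-transform with $B=i_w\mu$. Up to $B$-transforms, a frame is therefore just a pair $(y,\theta)$.

## 3. Studying the frame algebra

We now express the structure functions of a frame through $y$ and $\theta$. Divergences are taken with respect to $\mu$. Given a section $v+\sigma$, define a vector field $\xi$ by $i_\xi\mu=i_vF-\mathrm d\sigma$, and set
$$\mathbb L_{v+\sigma}(k,y)=\Big([v,k]+\tfrac12(\operatorname{div}v)\,k+y\,\xi,\ \ v(y)-\tfrac12(\operatorname{div}v)\,y\Big).\tag{3.1}$$
Varying both pairs $(k_a,y_a)$ and $(k_b,y_b)$ in (2.3) by this rule reproduces (2.1). Define a function $X$ on $M$, with values in $\mathrm{Hom}(\wedge^2V,\mathfrak{gl}(V))$, by $\mathbb L_{E_\alpha}(k_c,y_c)=(k_{X(\alpha)c},y_{X(\alpha)c})$. Then
$$\mathbb L_{E_\alpha}E_\beta=E_{X(\alpha)\beta}.$$
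Since $\mathfrak{gl}(V)$ acts faithfully on $\wedge^2V$, the frame is Leibniz exactly when $X$ is constant.

### 3.1 Linear algebra

By (2.2) and (2.3),
$$X(a,b)(a\wedge b)=0 .\tag{3.2}$$
So for independent $a,b$, the map $X(a,b)$ preserves the plane they span and is traceless on it.

Fix $b\neq0$. The map $a\mapsto X(a,b)b$ induces an endomorphism of $V/\mathbb Rb$ for which every vector is an eigenvector. It is therefore a scalar. Taking the trace shows that this scalar is a quadratic form in $b$, which we write $Y(b,b)$ with $Y$ symmetric. Thus
$$X(a,b)b=Y(b,b)a-r(a,b)b,$$
where $r$ is linear in $a$ and $r(b,b)=Y(b,b)$. Tracelessness on the plane says $r(a,b)=r(b,a)$, so $r=Y$. It follows that
$$X(a,b)c=Y(b,c)a-Y(a,c)b+Z(a,b,c),\qquad Y\in S^2V^*,\quad Z\in\wedge^3V^*\otimes V.\tag{3.3}$$
For $d=4$ this is the known decomposition $\mathbf{15}+\mathbf{40}+\mathbf{10}$ of the embedding tensor of seven-dimensional maximal supergravity [15, 9].

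Write $Z^\ell=\ell\circ Z$ for $\ell\in V^*$. For $\alpha=a\wedge b$ and $\beta=c\wedge c'$, the terms in $Y$ cancel from $X(\alpha)\beta+X(\beta)\alpha$, leaving
$$Z(a,b,c)\wedge c'-Z(a,b,c')\wedge c+Z(a,c,c')\wedge b-Z(b,c,c')\wedge a .$$
By (2.2) the corresponding section of $E$ has no vector part, so $i_y$ annihilates this bivector. Equivalently,
$$Z^y\wedge\ell=Z^\ell\wedge y\qquad\text{for all }\ell\in V^*.\tag{S0}$$

We record what (S0) implies. It gives $Z^y\wedge y\wedge\ell=0$ for every $\ell$. Since $\dim V\ge5$,
$$Z^y\wedge y=0.\tag{3.4}$$
Hence $Z^y=y\wedge\zeta$ with $\zeta=i_uZ^y$. Contracting (S0) with $u$ and restricting to $H$ gives
$$Z(h,h',h'')=-\zeta(h,h')h''-\zeta(h',h'')h-\zeta(h'',h)h'.\tag{3.5}$$
Finally, define
$$\chi(a,b)=\frac{\operatorname{tr}X(a,b)}{d-3}=\frac{\operatorname{tr}Z(a,b,\cdot)}{d-3}.$$
The trace of $Z(h,h',\cdot)$ receives $\zeta(h,h')$ from the direction $u$ and $-(d-2)\zeta(h,h')$ from $H$. Therefore
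$$\chi(h,h')=-\zeta(h,h').\tag{3.6}$$

### 3.2 Courant bracket

The question in [5] concerns the Courant bracket, so we check that it leads to the same frames. Polarizing (3.2) in $b$ shows that $\mathbb L_{E_{a\wedge b}}E_{a\wedge c}$ equals the Courant bracket of these two sections.

Suppose the Courant structure functions are constant. For independent $a,b$, let $T$ be the difference between the values of $X(a,b)$ at two points. Then $T$ annihilates $a\wedge V$ and $b\wedge V$. The first fact gives $Ta=\rho a$ and $T\equiv-\rho$ modulo $a$, for some number $\rho$. The second gives $Tb=\rho'b$ and $T\equiv-\rho'$ modulo $b$.

Acting on $V/\langle a,b\rangle$ we find $\rho=\rho'$, and acting on $b$ we find $\rho=-\rho'$. So the image of $T$ lies in $\mathbb Ra\cap\mathbb Rb=0$. Thus *a frame has constant Courant structure functions if and only if it is Leibniz.*

### 3.3 Differential structure

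Put $\delta_\alpha=\frac12\operatorname{div}v_\alpha$. The second component of (3.1) gives the first equation below. For the second, differentiate $\theta(k_c)=c-y_cu$ along $v_\alpha$ at a point where $y_c=0$, and use (3.1):
$$\mathcal L_{v_\alpha}y=y\circ X(\alpha)+\delta_\alpha\,y,\qquad\mathcal L_{v_\alpha}\theta=-X(\alpha)\theta+\delta_\alpha\,\theta.\tag{3.7}$$
Whatever the functions $X$ and $\delta$ may be, (3.7) and (2.5) imply
$$\operatorname{div}v_\alpha=(d-1)\delta_\alpha-\operatorname{tr}X(\alpha).\tag{3.8}$$
For our frame this says $\delta_\alpha=\chi(\alpha)$.

Conversely, suppose $(y,\theta)$ satisfies (3.7) for a constant $X_0$ of the form (3.3), with $\delta$ equal to the corresponding $\chi_0$. Choose any $u$ and $F$, and let $X$ be the structure function of the resulting frame. By (3.8), $\frac12\operatorname{div}v_\alpha=\chi_0(\alpha)$. Subtracting the two versions of (3.7) then gives
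$$(X-X_0)(\alpha)c=y_c\,w(\alpha)$$
for some linear map $w:\wedge^2V\to H$ at each point.

By (3.2), $w(a,b)\wedge(y_ab-y_ba)=0$. Taking $a=u+h'$ and $b=h$ shows that $w(u,h)$ and $w(h',h)$ are both parallel to $h$. By antisymmetry $w(h',h)=0$, and so $w(\alpha)=f\,i_y\alpha$ for a function $f$. According to (3.1), this is exactly the change in $X$ caused by adding $f\mu$ to $F$. Hence there is a unique flux for which $X=X_0$. Appendix B computes it:
$$F=\big(\operatorname{tr}(k\circ\mathrm du)-Y(u,u)\big)\,\mu.\tag{3.9}$$

It remains to write out (3.7) at a point. We identify tangent vectors with elements of $H$ through $\theta$, and use $\mathcal L_{v_\alpha}\theta=i_{v_\alpha}\mathrm d\theta+i_{\mathrm dy}\alpha$. For $\alpha=u\wedge h$ the first equation reads
$$\mathrm dy(h)=Y(h,\cdot)+Z^y(u,h,\cdot)+\chi(u,h)\,y.\tag{S1}$$
When this is substituted in the second equation, the terms in $Y$ cancel:
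$$\mathrm d\theta(h,h')=\chi(u,h)h'-\chi(u,h')h-Z(u,h,h')-Z^y(u,h,h')\,u.\tag{S2}$$
For $\alpha=h\wedge h'$ the vector $v_\alpha$ vanishes at the point. Using (S1), the two equations become
$$Z^y(h,h',\cdot)+\chi(h,h')y=0,\qquad Z(h,h',h'')+\zeta(h',h'')h+\zeta(h'',h)h'=\chi(h,h')h''.$$
Both follow from (S0), by (3.4)–(3.6). We have proved the following.

**Proposition.** *Leibniz frames with structure constants $(Y,Z)$, taken with their flux and up to $B$-transforms, correspond to the pairs $(y,\theta)$ that satisfy* (S0), (S1) *and* (S2). *The equations may be tested with any choice of $u$, and the flux is* (3.9).

## 4. In search of all Leibniz frames

From now on $Y$ and $Z$ are constant. Let $U\subset V^*$ be the span of all values of $y$, let $m=\dim U$, and let $K\subset V$ be the annihilator of $U$. We first see how $U$ restricts the structure constants, and then integrate the equations for each $m$.

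### 4.1 The span of $y$

Equation (S0) is linear in $y$, so it holds for every $y\in U$. Hence so does (3.4). Polarizing (3.4) gives $Z^y\wedge y'=-Z^{y'}\wedge y$, whereas (S0) gives the opposite sign. Therefore
$$Z^y\wedge y'=0\qquad\text{for all }y,y'\in U.\tag{4.1}$$
The derivatives of $y$ also lie in $U$, so (3.7) yields
$$y_aY(b,\cdot)-y_bY(a,\cdot)+Z^y(a,b,\cdot)\in U\qquad\text{for all }y\in U.\tag{4.2}$$

If $m\ge3$, then (4.1) forces $Z^y\in\wedge^3U$, and the last term of (4.2) lies in $U$. Given $b$, choose $y\in U$ and $a$ with $y_b=0$ and $y_a=1$. We obtain $Y(b,\cdot)\in U$, that is,
$$Y(K,\cdot)=0\qquad(m\ge3).\tag{4.3}$$

### 4.2 The case $m\ge4$

A three-form divisible by four independent covectors vanishes. So (4.1) gives $Z^y=0$ for $y\in U$. Then (S0) shows that every $Z^\ell$ is divisible by all elements of $U$, and $Z=0$.

The structure equations reduce to $\mathrm d\theta=0$ and $\mathrm dy=Y(\theta,\cdot)$. Locally $\theta=\mathrm dx$ and $y=Y(x,\cdot)+y_0$ for an immersion $x$ into $V$. The condition $y(\theta)=0$ says that $\frac12Y(x,x)+y_0(x)$ is constant. Thus $x$ parametrizes an affine quadric. Conversely, the part of any quadric where $y\ne0$ solves the equations.

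### 4.3 The case $m=3$

Let $\Omega$ span $\wedge^3U$. For $q\in V$ define $Z_q$ by
$$Z_q^\ell=2\ell(q)\,\Omega-i_q\Omega\wedge\ell .\tag{4.4}$$
For $y\in U$ we have $i_q\Omega\wedge y=y(q)\Omega$. Hence $Z_q^y=y(q)\Omega$, and $Z_q$ satisfies (S0).

By (4.1) there is a $q$ with $Z^y=Z_q^y$ for all $y\in U$. By (S0), each component of $Z-Z_q$ is then divisible by $\Omega$. So $Z-Z_q=2\Omega\otimes q'=Z_{q'}$ for some $q'\in K$. Absorbing $q'$ into $q$, we have $Z=Z_q$. Its trace is $(2-(d-1))\,i_q\Omega$, so
$$\chi=-i_q\Omega.\tag{4.5}$$

The Leibniz identity says that $X(a,b)$ annihilates the tensor $X$, and hence its contraction $Y$. Using (4.3),
$$0=Y(X(a,b)c,c)=Y(q,c)\,\Omega(a,b,c).$$
Thus $Y(q,\cdot)=0$. There are now two possibilities.

*Suppose $q\in K$.* Then $\chi=0$ and $Z^y=0$, and the structure equations are
$$\mathrm dy=Y(\theta,\cdot),\qquad\mathrm d\theta=-2\varpi\,q,\qquad\varpi(h,h')=\Omega(u,h,h').\tag{4.6}$$
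Choose a complement, $V=\bar V\oplus K$. The $\bar V$-component of $\theta$ is closed. As in Section 4.2, it is locally $\mathrm d\bar x$, where $\bar x$ is a submersion to a quadric surface $\Sigma\subset\bar V$ and $y=Y(\bar x,\cdot)+y_0$.

The form $\varpi$ is pulled back from an area form on $\Sigma$. Choose a one-form $\mathcal A$ locally on $\Sigma$ with $\mathrm d\mathcal A=-2\varpi$. The general solution for the $K$-component of $\theta$ is $\mathrm dz+\mathcal A\,q$. Since $\theta$ is injective, $(\bar x,z)$ are local coordinates in $\Sigma\times K$.

*Suppose $q\notin K$.* Evaluating (S1) on $q$ and using (4.5) gives $\mathrm d(y(q))=0$. This constant is non-zero, because the values of $y$ span $U$. Rescale $q$ and $\Omega$ inversely so that $y(q)=1$, and take $u=q$.

Put $\beta=i_q\Omega$ and $Q=Y+\beta$. Then $Q\in U_0\otimes U_0$, where $U_0\subset U$ is the plane annihilating $q$. The structure equations become
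$$\mathrm dy=Q(\theta,\cdot),\qquad\mathrm d\theta(h,h')=-2\beta(h,h')\,q.\tag{4.7}$$
Let $y_0$ be the value of $y$ at a base point. The component of $\theta$ in $\ker y_0$ along $q$ is a closed coframe. Write it as $\mathrm dx$, with $x=0$ at the base point. The first equation and $y(\theta)=0$ give
$$y=y_0+Q(x,\cdot),\qquad\theta=\mathrm dx-Q(x,\mathrm dx)\,q .$$
This satisfies the second equation of (4.7) for every $Q\in U_0\otimes U_0$ with skew part $\beta$.

### 4.4 The case $m=2$

Write $V=\Pi\oplus K$. Let $e_1,e_2$ be a basis of $\Pi$, with dual basis $e^1,e^2$ of $U$. Put $\omega=e^1\wedge e^2$, and define $J:U\to\Pi$ by $Je^1=e_2$ and $Je^2=-e_1$. For $a,b\in\Pi$ we have
$$\omega(a,Jy)=y_a,\qquad y_ab-y_ba=\omega(a,b)Jy.$$
Elements of $K^*$ are extended by zero on $\Pi$.

By (4.1), $Z^y=\omega\wedge\phi_y$ with $\phi_y\in K^*$. Evaluate (4.2) on $K$. Taking $b\in K$ gives $Y(K,K)=0$, and taking $a,b\in\Pi$ gives $\phi_y=-Y(Jy,\cdot)|_K$.

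For $\ell\in K^*$, equation (S0) determines $Z^\ell$ up to a form divisible by $\omega$. With $\pi_i=Y(e_i,\cdot)|_K$, its general solution is
$$Z^{e^1}=-\omega\wedge\pi_2,\qquad Z^{e^2}=\omega\wedge\pi_1,\qquad Z^\ell=(e^1\wedge\pi_1+e^2\wedge\pi_2)\wedge\ell+\omega\wedge(\ell\circ A),\tag{4.8}$$
where $A\in\operatorname{End}K$ is arbitrary. Define $P:K\to U$ by $P\kappa=2Y(\kappa,\cdot)$. For $a,b\in\Pi$ and $\kappa,\kappa'\in K$, formula (4.8) says
$$Z(a,b,\kappa)=\omega(a,b)\big(\tfrac12JP\kappa+A\kappa\big),\qquad Z(a,\kappa,\kappa')=Y(a,\kappa)\kappa'-Y(a,\kappa')\kappa .$$
The trace of $Z(a,\kappa,\cdot)$ receives $(d-2)Y(a,\kappa)$ from $K$ and $-Y(a,\kappa)$ from $\Pi$. Hence
$$\chi(a,\kappa)=Y(a,\kappa),\qquad\chi(a,b)=\nu\,\omega(a,b),\qquad\nu=\frac{\operatorname{tr}A}{d-3}.$$

Now define $R\in\operatorname{End}U$ and $N\in\operatorname{End}K$ by
$$Ry=Y(Jy,\cdot)|_\Pi+\nu y,\qquad N=\nu-A .$$
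Both have trace $2\nu$. The first term of $R$ ranges over all traceless maps, so every triple $(R,N,P)$ with $\operatorname{tr}R=\operatorname{tr}N$ comes from exactly one pair $(Y,A)$.

Take $u\in\Pi$. Then $u,Jy$ is a basis of $\Pi$ with dual basis $y,\ \omega(u,\cdot)$. Consequently
$$\tfrac12P\kappa=Y(u,\kappa)\,y+Y(Jy,\kappa)\,\omega(u,\cdot),\qquad\tfrac12JP\kappa=Y(u,\kappa)\,Jy-Y(Jy,\kappa)\,u .$$
With these identities, (S1) and (S2) on $H=\mathbb RJy\oplus K$ reduce to
$$\mathrm dy(Jy)=Ry,\quad\mathrm dy(\kappa)=P\kappa,\quad\mathrm d\theta(Jy,\kappa)=N\kappa-JP\kappa,\quad\mathrm d\theta(\kappa,\kappa')=0 .$$
Write $\theta=Jy\,s+\vartheta$, where $s$ is a one-form and $\vartheta$ is $K$-valued. The four equations are equivalent to
$$\mathrm dy=Ry\,s+P\vartheta,\qquad\mathrm ds=0,\qquad\mathrm d\vartheta=s\wedge N\vartheta.\tag{4.9}$$
Differentiating the first gives $s\wedge(PN-RP)\vartheta=0$, so $RP=PN$. We can now integrate in turn: $s=\mathrm dt$, then $e^{-tN}\vartheta=\mathrm dz$, and then $\mathrm d(e^{-tR}y)=P\,\mathrm dz$. Conversely, these formulas solve (4.9) whenever $RP=PN$.

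### 4.5 The case $m=1$

Here $y=e^\psi y_0$ and $H=K$ is fixed. Take $u=e^{-\psi}u_0$ with $u_0$ constant. Restricting (S1) to $H$ gives $Y(h,h')+\zeta(h,h')=0$. One term is symmetric and the other is skew, so both vanish. Thus $Z^y=0$, and $Z$ vanishes on $\wedge^3H$.

Set $\pi=Y(u_0,\cdot)|_H$, $\gamma=\pi+\chi(u_0,\cdot)$ and $\vartheta=e^{-\psi}\theta$, and define
$$[h,h']=Z(u_0,h,h')+\pi(h)h'-\pi(h')h .$$
The structure equations become
$$\mathrm d\psi=\gamma(\vartheta),\qquad\mathrm d\vartheta+\tfrac12[\vartheta,\vartheta]=0.\tag{4.10}$$
Their integrability conditions say that $H$ is a Lie algebra and that $\gamma$ vanishes on $[H,H]$. Every such pair occurs, since $\pi$, and then $Z$, can be recovered from $\operatorname{tr}\operatorname{ad}=(d-3)\gamma+2\pi$. The number $Y(u_0,u_0)$ is free and enters only the flux.

### 4.6 The list

Together with the Proposition, Sections 4.2–4.5 prove our main result.

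**Theorem 1.** *Let $d\ge4$. Near every point, and up to a $B$-transform, a Leibniz frame on $TM\oplus\wedge^{d-2}T^*M$ belongs to family* I *if $m=1$, to* II *if $m=2$, to* III *or* IV *if $m=3$, and to* V *if $m\ge4$.*

**I. Groups.** *Let $\vartheta$ be the Maurer–Cartan form of any Lie algebra structure on $\ker y_0$. Let $\gamma$ be a character of this algebra, and let $\mathrm d\psi=\gamma(\vartheta)$. Then*
$$y=e^\psi y_0,\qquad\theta=e^\psi\vartheta .$$

**II. Suspensions.** *Let $\dim U=2$ and $y_0\in U$. Let $R\in\operatorname{End}U$, $N\in\operatorname{End}K$ and $P:K\to U$ satisfy $RP=PN$ and $\operatorname{tr}R=\operatorname{tr}N$. For $(t,z)\in\mathbb R\times K$,*
$$y=e^{tR}(y_0+Pz),\qquad\theta=Jy\,\mathrm dt+e^{tN}\mathrm dz .$$

**III. Twisted cylinders.** *Let $V=\bar V\oplus K$ with $\dim\bar V=3$, and let $q\in K$. Let $\Sigma\subset\bar V$ be a quadric surface $\frac12Y(\bar x,\bar x)+y_0(\bar x)=\mathrm{const}$, and let $\mathrm d\mathcal A=-2\varpi$ on it. For $(\bar x,z)\in\Sigma\times K$,*
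$$y=Y(\bar x,\cdot)+y_0,\qquad\theta=\mathrm d\bar x+\mathrm dz+\mathcal A\,q .$$

**IV. Skew paraboloids.** *Let $y_0(q)=1$, let $U_0$ be a plane of covectors annihilating $q$, and let $Q\in U_0\otimes U_0$ be non-symmetric. For $x\in\ker y_0$,*
$$y=y_0+Q(x,\cdot),\qquad\theta=\mathrm dx-Q(x,\mathrm dx)\,q .$$

**V. Quadrics.** *On any quadric $\frac12Y(x,x)+y_0(x)=\mathrm{const}$ in $V$,*
$$y=Y(x,\cdot)+y_0,\qquad\theta=\mathrm dx .$$

*Conversely, wherever $y\neq0$, each of these pairs defines a Leibniz frame through* (2.3)–(2.5), *with the structure constants found above and the flux* (3.9).

Several members of the list are known. Family I consists of the Scherk–Schwarz frames [16], with flux and a scaling twist. Family V contains the frames of [4, 5, 7]. For $d=4$, the paraboloids in V and family IV are the three-algebra geometries of [9], and they mirror the two types of linear Nambu structure of Dufour and Zung [17]. Family III has the fibred form described in general in [12]. Theorem 1 adds the closed-form solution in every dimension and the proof that nothing else occurs.

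For $d=4$, the tensors $(Y,Z)$ found above are therefore all the gaugings of seven-dimensional maximal supergravity, trombone included, that arise from generalized Scherk–Schwarz reduction of eleven-dimensional supergravity.

## 5. Closed manifolds

Theorem 1 is local, but the equations that led to it hold on all of $M$. We now suppose that $M$ is closed and read off its diffeomorphism type.

If $m\le2$, then (4.9) or (4.10) provides a global coframe with constant structure functions. Its dual vector fields are complete. By Cartan's theorem [18, Ch. 3], $M$ is then $\Gamma\backslash G$, with $G$ a simply connected Lie group and $\Gamma$ a discrete subgroup.

Let $m\ge3$. The divergence of $v_\alpha$ is the constant $2\chi(\alpha)$, so Stokes' theorem gives $\chi=0$. By (4.5) this excludes family IV. Hence (4.6) holds, where we put $q=0$ if $m\ge4$. By (4.3), $Y$ descends to $\bar V=V/K$. It is non-zero because $y$ is not constant.

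We claim that $Y$ is definite on $\bar V$. By (3.7), the flow of $v_\alpha$ takes $y$ to $y\circ e^{tX(\alpha)}$. The image of $y$ is compact and spans $U=\bar V^*$, so $e^{tX(\alpha)}$ is bounded on $\bar V$. On this space $X(a,b)c=Y(b,c)a-Y(a,c)b$. Suppose $Y(a,a)=0$ for some non-zero $a\in\bar V$.

- If $Y(a,b)=1$ for some $b$, then $X(a,b)a=a$.
- If $Y(a,\cdot)=0$, choose $b$ with $Y(b,\cdot)\ne0$. Then $X(a,b)$ is nilpotent and non-zero.

Either case contradicts boundedness, which proves the claim.

The map $\bar x=Y^{-1}y:M\to\bar V$ is now globally defined. Its differential is $\theta$ modulo $K$, and $Y(\bar x,\bar x)$ is constant. So $\bar x$ is a submersion onto a sphere $S^{m-1}$, and hence a fibre bundle. Its fibres are connected because the sphere is simply connected.

For $\kappa\in K$, let $w_\kappa$ be the vector field with $\theta(w_\kappa)=\kappa$. Since $i_{w_\kappa}\mathrm d\theta=0$, these fields preserve $\theta$ and commute. They span the tangent spaces of the fibres. Each fibre is therefore the quotient of $K$ by the lattice of periods of $\theta$ on that fibre.

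This lattice is the same for all fibres. Indeed, a loop in a fibre, transported along a path in the base, sweeps out a cylinder. The form $\mathrm d\theta$ vanishes on that cylinder because it is pulled back from the base.

Thus $M$ is a principal torus bundle over $S^{m-1}$. The $K$-component of $\theta$ is a connection on it, with curvature $-2\varpi q$. If $q=0$, the bundle is flat over a simply connected base, so $M\cong S^{m-1}\times T^{d+1-m}$.

If $q\ne0$, the base is $S^2$, and the Chern class is $n\geq1$ times a primitive lattice vector. Then $M\cong(\mathbb Z_n\backslash SU(2))\times T^{d-3}$, which is again of the form $\Gamma\backslash G$.

All these manifolds occur. Family I with $\gamma=0$ descends to every $\Gamma\backslash G$. Family V on the cylinder $S^j\times\mathbb R^{d-j}$ is invariant under translations of the second factor, so it descends to $S^j\times T^{d-j}$. We conclude:

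**Theorem 2.** *A closed connected manifold of dimension $d\ge4$ admits a Leibniz frame on $TM\oplus\wedge^{d-2}T^*M$, for some flux, if and only if it is diffeomorphic to one of the following:*

- *$\Gamma\backslash G$, with $\Gamma$ a discrete cocompact subgroup of a simply connected Lie group $G$;*
- *$S^j\times T^{d-j}$, with $2\le j\le d$.*

In particular, the simply connected examples are the standard spheres and the compact simply connected Lie groups. In four dimensions, the only closed "Courant groups" that are not quotients of Lie groups are $S^4$ and $S^2\times T^2$.

## 6. Frames for solutions of three-form supergravity

We return to the model of [5]. Its bosonic solutions are Lorentzian Einstein four-manifolds with flux $\lambda\,\mathrm{vol}_g$ and cosmological constant proportional to $-\lambda^2$. The argument below does not depend on dimension or signature, so let $g$ be any metric with $\mathrm{Ric}=\Lambda g$ and $\Lambda\ne0$, in dimension $d\geq4$.

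Call a frame *orthonormal* for $g$ if $\mu$ is a constant multiple of $\mathrm{vol}_g$ and
$$\eta(a,b)=g(k_a,k_b)+\varepsilon\,y_ay_b$$
is constant on $M$, for a sign $\varepsilon$. This is orthonormality for the generalized metric of [4, 5] when its scalar factor is constant and its potential is absorbed in $F$. The normalization (2.5) then holds, and
$$g=\eta(\theta,\theta),\qquad\eta^{-1}(y,y)=\varepsilon.\tag{6.1}$$

Assume that the frame is also Leibniz. We shall use the following fact: a Killing field with closed dual one-form is parallel, and a non-zero parallel field forces $\Lambda=0$.

### 6.1 Frames with $m\ge3$

In families III, IV and V, $\mathrm d\theta$ is $q$ times a two-form that annihilates $K$, with $q=0$ in family V. Suppose $K\ne0$. There is a non-zero $\kappa\in K$ with $\eta(\kappa,q)=0$, because $q\ne0$ implies $\dim K=d-2\ge2$. The field $w_\kappa$ with $\theta(w_\kappa)=\kappa$ preserves $\theta$, so it is Killing. Its dual $\eta(\kappa,\theta)$ is closed. This contradicts $\Lambda\neq0$.

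So $K=0$ and $m=d+1$. Differentiating (6.1) gives $Y(\eta^{-1}y,h)=0$ for all $h\in H$. Thus $y$ is everywhere an eigenvector of $Y\eta^{-1}$, and by continuity the eigenvalue $\rho$ is constant. The values of $y$ span $V^*$, so $Y=\rho\eta$. We have $\rho\ne0$ because $y$ is not constant.

It follows that $x=Y^{-1}y$ is a local isometry to the quadric $\eta(x,x)=\varepsilon\rho^{-2}$, and
$$\theta=\mathrm dx,\qquad u=\varepsilon\rho\,x,\qquad F=\varepsilon\rho\,(d-1)\,\mu.\tag{6.2}$$
For $AdS_4$, up to constant rescalings, this is the frame $\mathrm dx^a+x^a\mathrm{vol}_g$ of [5].

### 6.2 Frames with $m=2$

By (6.1), the restriction of $\eta^{-1}$ to $U$ has rank two or one. We exclude both cases.

*Rank two.* Take $\Pi$ orthogonal to $K$. Differentiating (6.1) and using (4.9) gives $\eta^{-1}(y,P\kappa)=0$ and $\eta^{-1}(y,Ry)=0$. The image of $y$ is connected and is not contained in a line. Hence $P=0$ and $R$ is skew, so $\operatorname{tr}N=\operatorname{tr}R=0$. The metric is
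$$g=C\,\mathrm dt^2+g_t,\qquad g_t=\eta(e^{tN}\mathrm dz,e^{tN}\mathrm dz),$$
where $C=\eta(Jy,Jy)=\varepsilon\det(\eta|_\Pi)$ is constant.

The slices of constant $t$ are flat. With $S=\frac12g_t^{-1}\dot g_t$, the Ricci endomorphism along them is $-C^{-1}(\dot S+(\operatorname{tr}S)S)$. Since $\operatorname{tr}S=\operatorname{tr}N=0$, its trace $(d-1)\Lambda$ vanishes, a contradiction.

*Rank one.* Choose $e^2$ in the radical of $\eta^{-1}|_U$. By (6.1), $y(e_1)$ is a non-zero constant, and we scale $e^1$ to make it $1$. The vector $n=\eta^{-1}e^2$ spans the radical of $\eta|_K$, and $\eta(n,\theta)=e^2(\theta)=\mathrm dt$.

Write $K=\mathbb Rn\oplus K'$, and introduce coordinates by $e^{tN}z=rn+x$ with $x\in K'$. Family II becomes
$$\theta=n\,\mathrm dr+\mathrm dx+(rb+b_0)\,\mathrm dt,\qquad b=(JP-N)n,\qquad b_0=Je^{tR}y_0+(JP-N)x .$$
Its metric is
$$g=2\,\mathrm dt\,\mathrm dr+\eta(\mathrm dx,\mathrm dx)+2\eta(rb+b_0,\mathrm dx)\,\mathrm dt+\eta(rb+b_0,rb+b_0)\,\mathrm dt^2 .$$
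This expression is analytic and non-degenerate for all $(t,r,x)$, so it is Einstein on all of $\mathbb R^d$.

We now borrow the near-horizon limit from the theory of black holes [19]. Substitute $(t,r)\to(\tau t,r/\tau)$ and let $\tau\to0$. The metrics converge, with all derivatives on compact sets, to
$$g_0=2\,\mathrm dt\,\mathrm dr+\eta(\mathrm dx,\mathrm dx)+2r\,\eta(b,\mathrm dx)\,\mathrm dt+r^2\eta(b,b)\,\mathrm dt^2 .$$
So $g_0$ is Einstein with the same $\Lambda$. Since $\dim K'=d-2\ge2$, some non-zero $\kappa\in K'$ has $\eta(b,\kappa)=0$. Translation along $\kappa$ is a Killing field of $g_0$ with closed dual $\eta(\kappa,\mathrm dx)$. This again contradicts $\Lambda\ne0$.

### 6.3 Frames with $m=1$, and the result

If $m=1$, then (6.1) makes $\psi$ and $u$ constant. The frame is that of a left-invariant vielbein. Conversely, any left-invariant vielbein gives an orthonormal Leibniz frame, and (3.9) allows its flux to be any constant multiple of $\mu$. We have proved:

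**Theorem 3.** *Let $g$ be an Einstein metric with non-zero scalar curvature, of any signature, in dimension $d\ge4$. An orthonormal Leibniz frame for $g$ is locally either the frame of a left-invariant vielbein on a Lie group, or the frame* (6.2) *on a space of constant curvature. Both kinds of frame are Leibniz.*

The constant ratio $\mu/\mathrm{vol}_g$ can be chosen so that the flux in (6.2) is $\lambda\,\mathrm{vol}_g$. So, among all solutions of three-form supergravity with $\lambda\ne0$, the $AdS_4$ frame is the only orthonormal Leibniz frame that does not come from ordinary geometry. A solution that is not locally homogeneous, such as Schwarzschild–$AdS$, has no such frame.

The hypothesis on $\Lambda$ is needed. The flat cylinder $S^1\times\mathbb R^{d-1}$ in family V has an orthonormal Leibniz frame with $m=2$.

## 7. Final remarks

Having a frame is much weaker than having a Leibniz frame. By Chapter 2, a generalized frame exists exactly when $TM\oplus\mathbb R$ is trivial. Orientability, suggested in [5] as a possible criterion, does not suffice, since $\mathbb{CP}^2$ has $w_2\ne0$. The manifold $S^2\times S^2$ does have generalized frames, and it is homogeneous and Einstein. Nevertheless, Theorem 2 shows that none of its frames is Leibniz, for any flux.

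The classification has definite limits. Family I contains every $d$-dimensional Lie algebra, and we do not enumerate those. Nor have we reduced the parameters of the other families modulo $GL(V)$. The assumption $d\ge4$ enters in (2.5) and (3.4), and Theorem 3 does not cover a non-constant scalar factor in the generalized metric.

For $d=4$ our bundle is the whole exceptional tangent bundle of eleven-dimensional supergravity, but for larger $d$ it is not. The analogue of (S0) holds in the exceptional geometries, because there too the symmetric part of the bracket has no vector component. It would be interesting to know whether imposing it at all points at once gives a comparable list for $E_{d(d)}$ with $d=5,6,7$, and for type IIB.

## Appendix A. Notation and conventions

- The letters $a,b,c$ denote vectors of $V$. The letters $h$ and $\kappa$ denote vectors of $H$ and $K$.
- We write $y_a=y(a)$, $i_y(a\wedge b)=y_ab-y_ba$ and $X(a,b)=X(a\wedge b)$.
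- Endomorphisms of $V$ act on tensors as derivations. Symmetric forms such as $Y$ and $\eta$ are also regarded as maps $V\to V^*$.
- Wedge products carry no factorials: $(\ell\wedge\ell')(a,b)=\ell(a)\ell'(b)-\ell(b)\ell'(a)$.

## Appendix B. Details on the flux

We derive (3.9). Write $F=f\mu$. Cartan's formula shows that the vector field $\xi$ attached to $E_{a\wedge b}$ in (3.1) is
$$\xi=f\,v_{a\wedge b}+[k_a,k_b]+(\operatorname{div}k_a)k_b-(\operatorname{div}k_b)k_a .$$
Fix a point $p$, and take the constant vectors $a=u(p)$ and $b\in\ker y(p)$. At $p$ we have $k_a=0$ and $v_{a\wedge b}=k_b$, so $[v_{a\wedge b},k_a]=[k_b,k_a]$ there. Equation (3.1) then gives
$$k_{X(a,b)a}=(f+\operatorname{div}k_a)\,k_b .$$
By (3.3), the left-hand side is $-Y(u,u)k_b$.

Differentiating the identity $k_u=0$ shows that the linearization of $k_a$ at its zero $p$ is $-k\circ\mathrm du$. Hence $\operatorname{div}k_a=-\operatorname{tr}(k\circ\mathrm du)$ at $p$, which proves (3.9). For the unit sphere the formula gives $F=(d-1)\,\mathrm{vol}_g$, in agreement with [4].
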